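\documentclass{llncs}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Morphing Straight-line Drawings of a 1-Plane Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Cairns and Thomassen proved that any two topologically equivalent planar straight-line drawings can be continuously deformed into each other through such drawings. For drawings with at most one crossing per edge, the corresponding statement was known in the kite-planar case, where every crossing is surrounded by four uncrossed edges and a further condition holds [P. Angelini, M. A. Bekos, F. Montecchiani and M. Pfister, WG 2021].

In this paper, we prove the statement for all drawings with at most one crossing per edge. Consequently, the connected components of the space of straight-line 1-plane drawings of a graph correspond exactly to its 1-plane embeddings without B- and W-configurations.
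\end{abstract}

\section{Introduction}

Continuous deformations of straight-line drawings, now called {\em morphs}, have been studied since the 1940s. Cairns~\cite{Cairns} showed that any two straight-line drawings of a plane triangulation are joined by a morph, and Thomassen~\cite{Th83} extended this to all plane graphs. Floater and Gotsman~\cite{FG} obtained morphs from Tutte's barycentric method~\cite{Tutte}, and Alamdari et al.~\cite{Alamdari} showed that $O(n)$ linear steps suffice for $n$ vertices.

Much less is known about drawings with crossings. In 2014, Angelini et al.~\cite{ICALP} asked for topology-preserving morphs of non-planar straight-line drawings. It does not suffice to replace the crossings by vertices, since the two halves of each crossed edge must stay collinear. In fact, some restriction on the crossings is necessary. Mn\"ev's theorem~\cite{Mnev} gives isomorphic simple line arrangements that cannot be deformed into each other, and cutting the lines to long segments gives equivalent drawings of a matching with no such morph.

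The first class to consider is that of {\em 1-plane} drawings, in which no edge is crossed twice. Here the existence of straight-line drawings is well understood. Thomassen~\cite{Th88} showed that the only obstructions are the {\em B-} and {\em W-configurations}. Hong and Nagamochi~\cite{HN} determined when these can be removed by a re-embedding that keeps the crossing pairs.

For morphs, the strongest earlier result we know is due to Angelini, Bekos, Montecchiani and Pfister~\cite{ABMP}. It covers {\em kite-planar} drawings. In these, the four sides of the quadrilateral spanned by any two crossing edges are uncrossed edges, or can be added as uncrossed segments, and every edge from a corner of the quadrilateral to a vertex inside it is uncrossed. This hypothesis can fail in a drawing with a single crossing.

In this paper, we settle the problem for all 1-plane drawings.

\medskip
\noindent{\bf Morphing Straight-line 1-Plane Drawings}\\
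{\bf Input:} Two topologically equivalent straight-line 1-plane drawings of a graph.\\
{\bf Question:} Can one be deformed into the other through straight-line drawings with the same topology?
\medskip

We prove that the answer is always yes (Theorem~\ref{th:main}), with no assumption on connectivity or on the edges around a crossing. The morph can be taken to consist of finitely many linear steps. As in~\cite{ABMP}, we do not bound its complexity.

Our starting point is the {\em circular instance} of Hong and Nagamochi~\cite{HN}, in which each crossing is enclosed by an uncrossed cycle of length eight. They use the cycle to protect a crossing while the embedding changes. We use it to protect a crossing while the geometry changes, and its angles serve as a potential. By straightening all these cycles simultaneously, we push the rest of the graph away from the crossings. The absence of B- and W-configurations is what keeps the drawing from collapsing.

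Our main tool is a lemma that straightens a monotone 1-plane drawing while keeping each vertex in a given horizontal interval. Height-preserving straightening of planar drawings is due to Eades et al.~\cite{EFLN} and Pach and T\'oth~\cite{PT}, and redrawings of this kind were used for planar morphs in~\cite{Alamdari,Kleist}. The motion of our cycles is a horizontal analogue of the one that defines the straight skeleton~\cite{AAAG}.

\section{Monotone Drawings and Horizontal Redrawing}\label{sec:monotone}

Graphs are finite and simple, and need not be connected. In a {\em drawing}, the vertices are distinct points, and each edge is a simple polygonal arc that contains no vertex other than its ends. A drawing is {\em 1-plane} if, apart from common ends, edges meet only in proper crossings of two non-adjacent edges, and each edge has at most one crossing. Its {\em planarization} has a vertex at each crossing, and its {\em faces} are those of the planarization.

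Two drawings of a graph are {\em equivalent} if an orientation-preserving homeomorphism of the plane takes each vertex and edge of one to its counterpart in the other. We use the standard fact that the equivalence class does not change when the planarization moves continuously through plane drawings. A {\em morph} is a continuous family $D(t)$, $0\le t\le 1$, of straight-line drawings.

A crossing $s$ is incident to four half-edges. Two consecutive ones, $su$ and $sv$, form a {\em wedge} $(u,s,v)$, and the other two are its {\em tails}.
\begin{itemize}
\item A {\em B-configuration} is a closed curve formed by a wedge $(u,s,v)$ and a possibly crossed edge $uv$, such that both tails start into its interior.
\item A {\em W-configuration} is a closed curve formed by wedges $(u,s,v)$ and $(u,s',v)$ with $s\ne s'$, such that all four tails start into its interior.
\end{itemize}
Neither occurs in a straight-line drawing, since the curve would be a polygon with at most two convex corners.

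\subsection{Realizations of Monotone Drawings}

A 1-plane drawing $\Gamma$ of $G=(V,E)$ is {\em monotone} if every edge is strictly $y$-monotone. Let $y_p$ be the height of a vertex $p$. The {\em objects at $p$} are the other vertices of height $y_p$, and the edges with one end strictly below and one end strictly above $y_p$. On the horizontal line through $p$, each object is either {\em left} or {\em right} of $p$.

Let $x\in\mathbb{R}^V$. For vertices $u,v$ of different heights, let $x_{uv}(y)$ be the affine function with values $x_u$ at $y_u$ and $x_v$ at $y_v$. This defines $x_e$ for each edge $e$. For a vertex $q$, put $x_q(y_q)=x_q$. The {\em gap} between $p$ and an object $a$ at $p$ is $x_p-x_a(y_p)$ if $a$ is left of $p$ in $\Gamma$, and $x_a(y_p)-x_p$ otherwise.

We say that $x$ {\em realizes} $\Gamma$ if all gaps are positive. The points $(x_p,y_p)$ then define a straight-line drawing, which we call a {\em realization} of $\Gamma$.

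\begin{lemma}\label{le:lift}
Let $\Gamma_t$, $0\le t\le1$, be a continuous family of monotone drawings, each of which has a realization. Then any realization of $\Gamma_0$ can be morphed into any realization of $\Gamma_1$.
\end{lemma}

\begin{proof}
If $x$ realizes $\Gamma_t$, then it realizes $\Gamma_{t'}$ for all $t'$ near $t$. Indeed, suppose that an object $a$ is on a fixed side of $p$ along a sequence $t'\to t$. At time $t$, either $a$ or an end of $a$ is an object at $p$ on that side. Hence the gaps between $p$ and $a$ converge to a positive number.

By compactness, we can divide $[0,1]$ into finitely many closed intervals, on each of which one vector $x$ realizes every $\Gamma_t$. Within an interval, we change only the heights. At the ends of the intervals, we change $x$ linearly. This is possible because the vectors realizing a fixed drawing form a convex set. \qed
\end{proof}

\subsection{Redrawing within Intervals}

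A {\em hinge} is a path $(u,z,v)$ of two uncrossed edges with $y_u<y_z<y_v$. In the next lemma, $Z^+$ and $Z^-$ are disjoint, possibly empty sets of vertices. Each of their members $z$ is the middle vertex of a specified hinge $(u,z,v)$.

\begin{lemma}\label{le:redraw}
Let $\Gamma$ be a monotone drawing with no B- or W-configuration. Suppose that $\alpha,\beta\in\mathbb{R}^V$ satisfy $\alpha\le\beta$ and, for every vertex $p$:
\begin{enumerate}
\item[{\rm (R1)}] $\beta_a(y_p)<\beta_p$ for each object $a$ left of $p$, and $\alpha_p<\alpha_a(y_p)$ for each object $a$ right of $p$; and
\item[{\rm (R2)}] $\beta_e(y_p)<\alpha_f(y_p)$ whenever $e$ and $f$ cross, $e$ is left of $p$, and $f$ is right of $p$.
\end{enumerate}
Then for each $\eta>0$, some $x$ with $\alpha\le x\le\beta$ realizes $\Gamma$ and satisfies
\begin{equation}\label{eq:hinge}
\begin{aligned}
x_z&\ge\min\{\beta_z,\;x_{uv}(y_z)-\eta\} &&\text{for } z\in Z^+,\\
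x_z&\le\max\{\alpha_z,\;x_{uv}(y_z)+\eta\} &&\text{for } z\in Z^-.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Choose $M$ larger than all $|\alpha_p|$ and $|\beta_p|$. For $\alpha\le x\le\beta$, let $L_p$ be the maximum of $-M$ and the values $x_a(y_p)$ of the objects left of $p$. Let $R_p$ be the minimum of $M$ and the values of the objects right of $p$. By (R1), we have $L_p<\beta_p$ and $\alpha_p<R_p$. Put $\mu_p=(L_p+R_p)/2$ and
\[
t_p=\begin{cases}
\max\{\mu_p,\;x_{uv}(y_p)-\eta\} & \text{if } p\in Z^+,\\
\min\{\mu_p,\;x_{uv}(y_p)+\eta\} & \text{if } p\in Z^-,\\
\mu_p & \text{otherwise.}
\end{cases}
\]
By Brouwer's theorem, there is an $x$ such that each $x_p$ is the point of $[\alpha_p,\beta_p]$ nearest to $t_p$. It satisfies (\ref{eq:hinge}). We show that all its gaps are positive.

Put $\lambda_p=x_p-L_p$ and $\rho_p=R_p-x_p$. Every vertex $p$ has one of four types:
\begin{itemize}
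\item {\em balanced}: $\lambda_p=\rho_p$;
\item {\em free}: $\lambda_p>0$ and $\rho_p>0$;
\item {\em right-pushed}: $\lambda_p>\rho_p$, $p\in Z^+$ and $x_p<x_{uv}(y_p)$;
\item {\em left-pushed}: $\lambda_p<\rho_p$, $p\in Z^-$ and $x_p>x_{uv}(y_p)$.
\end{itemize}
To see this, suppose that $x_p>\mu_p$. If $x_p=\alpha_p$, then $\lambda_p>\rho_p>0$. Otherwise $t_p\ge x_p>\mu_p$, so $p$ is right-pushed. The case $x_p<\mu_p$ is symmetric.

Let $g$ be the minimum of $0$ and all gaps. We need two observations.

\smallskip
\noindent{\bf (A)} {\em If edges $e$ and $f$ do not cross, and $e$ is left of $f$ in $\Gamma$ at a height interior to both, then $x_f-x_e\ge g$ on their common range of heights.}

At each end of that range, the difference is a gap, or is zero because the edges share a vertex. Since the difference is affine, (A) follows.

\smallskip
\noindent{\bf (B)} {\em Let $z$ be right-pushed, and let $a$ be an edge or a left-pushed vertex right of $z$. Then their gap is greater than $g$.}

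Let $P$ be the hinge of $z$, and let $Q$ be the edge $a$ or the hinge of $a$. Hinges are uncrossed, so $P$ is left of $Q$ in $\Gamma$ throughout the interior of their common range. Let $x_P$ and $x_Q$ be the corresponding piecewise affine functions. Then $x_Q-x_P$ is concave, with a proper bend at the interior height $y_z$. At both ends of the range it is at least $g$, as in (A). This proves (B).

\smallskip
\noindent{\em No gap is negative.}
Suppose that $g<0$, and consider a pair with gap $g$. No vertex of the pair is free. A right-pushed vertex can only be its left member, and a left-pushed vertex only its right member. By (B), the pair therefore contains a balanced vertex $p$. Thus $\lambda_p=\rho_p=g$, and there are objects $a$ left and $b$ right of $p$ with $x_b(y_p)-x_a(y_p)=2g$.

If $a$ or $b$ is a vertex, this difference is itself a gap. If they are non-crossing edges, it is at least $g$ by (A). If they cross, it is positive by (R2). In each case $2g\ge g$, a contradiction. Hence $g=0$.

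\smallskip
\noindent{\bf (C)} {\em Suppose that $p$ has a zero gap, and let $S$ consist of $p$ and all objects at gap zero from $p$. Then the leftmost and rightmost members of $S$ in $\Gamma$ are edges, and $x$ places them on the same line.}

If the leftmost member is a vertex $q$, then $\lambda_q>\rho_q=0$, so $q$ is right-pushed. By (B), $S$ contains no edge and no left-pushed vertex. But its rightmost member is then a vertex with $\rho>\lambda=0$, which is left-pushed. This contradiction and its mirror image show that the extreme members are edges $e$ and $f$. They do not cross, by (R2). By (A), the affine function $x_f-x_e$ is non-negative on their common range. It has an interior zero, so it vanishes. This proves (C).

\smallskip
\noindent{\em No gap is zero.}
Suppose otherwise, and take $p$, $e$, $f$ and their line $\ell$ from (C). Let $H$ be the subdrawing of $\Gamma$ formed by all edges that $x$ places on $\ell$, together with their ends. Consider the union of the open height ranges of these edges, and let $J$ be its component containing $y_p$.

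Every vertex $q$ of $H$ with $y_q\in J$ has edges of $H$ on both sides. Indeed, it has one on some side, at gap zero. By (C), it has an edge at gap zero on the other side. By (R2) and (A), these two edges are placed on the same line, which is $\ell$.

Consequently, the leftmost points of $H$ at the heights in $J$ form a curve $P_L$ that contains no vertex and changes edges only at crossings. Since no edge is crossed twice, the closure of $P_L$ is a whole edge or a wedge. The same holds for the curve $P_R$ of rightmost points.

These curves have the same lower end. Otherwise, two edges of $H$ go up from distinct vertices at the height $\inf J$, and these vertices have gap zero. By (C), there are an edge $e'$ left of both and an edge $f'$ right of both, placed on a common line $\ell'$ through their position. We have $\ell'\ne\ell$, since no edge of $H$ has $\inf J$ in its open range. Just above this height, $\ell$ is strictly left or strictly right of $\ell'$. By (A), the two edges of $H$ both cross $e'$ or both cross $f'$, which is impossible. Similarly, the curves have the same upper end.

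Call these ends $u$ and $v$. The curves differ at height $y_p$, so if they shared an interior point, they would share a crossing of $H$. Both edges at this crossing would then join $u$ and $v$, which is impossible. Thus $P_L$ and $P_R$ form a simple closed curve. At least one of them is a wedge, since $G$ is simple. The tails of such a wedge belong to $H$, so they start between $P_L$ and $P_R$. This is a B- or W-configuration, a contradiction. \qed
\end{proof}

\section{Morphing 1-Plane Drawings and Guard Cycles}\label{sec:guards}

Consider a wedge $(u,s,v)$ in a straight-line 1-plane drawing. We call $usv$ its {\em triangle} and the segment $uv$ its {\em base}. The drawing is {\em closed} if the base of every wedge is an edge, possibly a crossed one. Otherwise it is {\em open}.

A {\em guard} of the wedge is an uncrossed path $(u,z,v)$ such that $z$ has degree two and lies in the interior of the triangle, and the interior of the quadrilateral $(s,u,z,v)$ is a face. We call this face the {\em dart} and $z$ the {\em apex}, and we name a guard by its apex.

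A straight-line 1-plane drawing is {\em guarded} if every wedge has a guard. Any straight-line 1-plane drawing becomes guarded when we add, for each wedge, a new apex sufficiently close to its crossing. The four guards around a crossing form the cycle of length eight used in~\cite{HN}.

The {\em bend} $b_z$ is the interior angle of the dart at $z$, minus $\pi$. Our potential is
\[
\Phi=\sum_z \max\{b_z,0\}.
\]
We keep this terminology in drawings equivalent to a guarded one. In such a straight-line drawing, $b_z>0$ if and only if $z$ is in the interior of its triangle.

In a monotone drawing, a guard $(u,z,v)$ is {\em rising} if $z$ is lower than both $u$ and $v$, {\em falling} if $z$ is higher than both, and {\em monotone} otherwise. The first two names give the direction in which we shall move $z$.

\begin{lemma}\label{le:between}
Let $\Gamma$ be a monotone drawing equivalent to a guarded drawing. Suppose that a vertex $p$ lies horizontally between two crossing edges, above their crossing $s$. Then the guard $z$ of the upper wedge at $s$ is rising, and $y_z\le y_p$. The symmetric statement holds below $s$.
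\end{lemma}

\begin{proof}
Let $(u,s,v)$ be the upper wedge, so that $y_p<y_u,y_v$. The horizontal segment from $su$ to $sv$ through $p$ starts inside the dart. Since the dart is a face, the segment meets the guard. Hence $y_z\le y_p<y_u,y_v$. \qed
\end{proof}

We can now state our main result.

\begin{theorem}\label{th:main}
Two straight-line 1-plane drawings of a graph are joined by a morph if and only if they are equivalent. All drawings in such a morph are 1-plane and equivalent to the given ones.
\end{theorem}

The straight-line drawings of a graph with $n$ vertices form an open subset of $\mathbb{R}^{2n}$, so the morph can be chosen piecewise linear. Thomassen~\cite{Th88} proved that a 1-plane drawing is equivalent to a straight-line drawing if and only if it has no B- or W-configuration. Hence we obtain the following.

\begin{corollary}
The connected components of the space of straight-line 1-plane drawings of a graph correspond bijectively to the equivalence classes of its 1-plane drawings with no B- or W-configuration.
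\end{corollary}

\noindent{\bf Proof of necessity:}
Two moving segments can start or stop crossing only when an end of one lies on the other. Thus the crossing pairs are constant in a morph. If the first drawing is 1-plane, then so are all the others, and the planarization moves through plane drawings. Hence all drawings in the morph are equivalent.

\medskip
\noindent{\bf Proof of sufficiency:}
Section~\ref{sec:open} reduces the problem to closed drawings without changing the number of vertices or crossings. Section~\ref{sec:closed} completes the proof by induction.

\section{Open Case}\label{sec:open}

In Sections~\ref{sec:tips}--\ref{sec:potential}, $D$ is a guarded drawing in which the vertices have distinct heights and some guard is not monotone. The position of a vertex $p$ in $D$ is $(\xi_p,y_p)$. Each statement about rising guards has a mirror image for falling guards, which we use without further comment.

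\subsection{Tips, Lids and Owners}\label{sec:tips}

Let $(u,z,v)$ be a rising or falling guard, and let $h\ge0$. Its {\em tip} $T_z(h)$ is the closed triangle with apex $z$, two sides on the rays $zu$ and $zv$, and a horizontal side of length $2h$. We call this side the {\em lid}, and denote its midpoint by $(m_z(h),c_z(h))$. We omit $h$ when it is fixed.

We call $h$ {\em admissible} if no tip contains an end $u$ or $v$ of its own guard, and no rising tip meets a falling tip. The admissible values form an interval $[0,h^*)$ with $0<h^*<\infty$.

\begin{lemma}\label{le:tips}
Let $h$ be admissible. Then:
\begin{enumerate}
\item[{\rm (i)}] An edge that meets a rising tip has its lower end in that tip; and
\item[{\rm (ii)}] If two rising tips meet, then one contains the apex of the other. If $z'\in T_z$ for distinct rising guards $z$ and $z'$, then $c_{z'}>c_z$.
\end{enumerate}
In particular, the lids are pairwise disjoint.
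\end{lemma}

\begin{proof}
(i) This is clear for the edges of the guard itself. Any other edge avoids the two non-horizontal sides of the tip, so it cannot leave the tip going down.

(ii) At a height where the tips meet, the horizontal section of one contains an end of the section of the other. So, say, an edge of guard $z'$ meets $T_z$, and $z'\in T_z$ by (i). Whenever $z'\in T_z$, the edges of guard $z'$ stay strictly between those of guard $z$ up to the height $\min\{c_z,c_{z'}\}$. There the section of $T_{z'}$ is shorter than $2h$, so $c_{z'}>c_z$. \qed
\end{proof}

If a point of $D$ lies in a rising tip, its {\em owner} is the guard with the highest lid among the tips containing it. For falling tips we take the lowest lid. All other points are {\em unowned}.

Once a point has an owner, the owner does not change as $h$ grows. Indeed, a rising tip that reaches the point later has a lower lid at that moment, and by Lemma~\ref{le:tips}(ii) the two lids never become level.

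For a vertex $p$, put $\hat y_p=c_z$ if $z$ owns $p$, and $\hat y_p=y_p$ if $p$ is unowned. An edge is {\em short} if one guard owns both its ends, and {\em long} otherwise.

\begin{lemma}\label{le:edges}
Let $h$ be admissible. Then:
\begin{enumerate}
\item[{\rm (i)}] If $pq$ is long and $y_p<y_q$, then $p$ can be owned only by a rising guard, $q$ only by a falling guard, and $y_p\le\hat y_p<\hat y_q\le y_q$;
\item[{\rm (ii)}] All points of a short edge have the same owner. The owned points of a long edge form one piece at each owned end. This piece has the owner of that end and terminates on its lid; and
\item[{\rm (iii)}] The two edges of a rising or falling guard are long, and so are the two crossing edges of its wedge.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that a rising guard $z$ owns $q$. Then $p\in T_z$, so the owner $z'$ of $p$ satisfies $c_{z'}\ge c_z\ge y_q$. The edge cannot leave $T_{z'}$ below its lid. Hence $q\in T_{z'}$ and $z'=z$, so the edge is short. Symmetrically, no falling guard owns $p$. Therefore a long edge leaves the tip of the owner of either end through its lid. The inequalities follow because rising and falling tips are disjoint.

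(ii) A rising tip that contains a point of an edge also contains the lower end $p$. Its lid is thus no higher than that of the owner $z$ of $p$. So the point lies in $T_z$ and is owned by $z$. The claim follows from this, its mirror image, and the convexity of tips.

(iii) Let $(u,z,v)$ be a rising guard of the wedge $(u,s,v)$. By Lemma~\ref{le:tips}(ii), the apex $z$ is owned by its own guard. Since $u,v\notin T_z$, the edges $zu$ and $zv$ are long, and no rising guard owns $u$ or $v$. If the edge containing $su$ were short, it would therefore lie in a falling tip. This tip would contain $s$ and $u$, and also $v$ by the mirror image of Lemma~\ref{le:tips}(i). By convexity it would contain $z$, contrary to admissibility. The same applies to $sv$. \qed
\end{proof}

\subsection{Compressing the Tips}

For $0<\varepsilon<1$, consider the affine map that fixes the line of the lid of $T_z(h)$ pointwise and sends $z$ to $(1-\varepsilon)(m_z,c_z)+\varepsilon z$. For $h=0$ take the identity. It maps the tip onto a thin triangle inside the tip, next to the lid. Let $\Gamma(h,\varepsilon)$ be obtained from $D$ by moving every owned point by the map of its owner.

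Let $h$ range over a compact interval $[0,h_1]$ with $h_1<h^*$. The lids are disjoint, so for sufficiently small $\varepsilon$ the thin triangles are disjoint for all these $h$. They also avoid the unowned points. By Lemma~\ref{le:edges}(ii), $\Gamma(h,\varepsilon)$ is then a monotone drawing, and every edge keeps its vertical orientation.

A point acquires its owner on a lid, where the map is the identity, so the drawing depends continuously on $h$. Since $\Gamma(0,\varepsilon)=D$, it is equivalent to $D$ and has no B- or W-configuration.

We now fix an admissible $h$ and define intervals for $\Gamma=\Gamma(h',\varepsilon)$, where $(h',\varepsilon)$ is close to $(h,0)$. Owners, lids, $\hat y$, and short and long edges refer to the fixed value $h$. We write $o(1)$ for a quantity that tends to zero as $(h',\varepsilon)\to(h,0)$.

Let $y'_p$ be the height of $p$ in $\Gamma$, and choose a positive $\omega=o(1)$ with $|y'_p-\hat y_p|<\omega$ for all $p$. Choose $\delta>0$ smaller than every gap of $D$, independently of $h$. Define
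\[
[\alpha_p,\beta_p]=\begin{cases}
m_z\pm\sqrt{y'_p-c_z+2\omega} & \text{if a rising guard $z$ owns $p$,}\\
m_z\pm\sqrt{c_z-y'_p+2\omega} & \text{if a falling guard $z$ owns $p$,}\\
\xi_p\pm h & \text{if $p$ is an unowned apex,}\\
\xi_p\pm\max\{h-\delta,0\} & \text{if $p$ is any other unowned vertex.}
\end{cases}
\]
Below, $\xi_e(y)$ describes the line of $e$ in $D$, whereas $\alpha$, $\beta$ and $x$ are interpolated using the heights $y'$.

The intervals have two useful properties. First, every long edge $e$ satisfies
\begin{equation}\label{eq:long}
\xi_e-h-o(1)\le\alpha_e\le\beta_e\le\xi_e+h+o(1)
\end{equation}
on its range in $\Gamma$. This holds at an unowned end by definition. It holds at an end owned by $z$ because $e$ meets the lid, so that $|\xi_e(c_z)-m_z|\le h$.

Second, suppose that a rising guard $z$ owns vertices $q$ and $p$, that $y'_q<y'_p<y'_r$, and that the vertex $r$ is owned by $z$ or has $\hat y_r>c_z$. Then, for $(h',\varepsilon)$ close enough to $(h,0)$,
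\begin{equation}\label{eq:concave}
\alpha_p<\alpha_{qr}(y'_p)\quad\text{and}\quad\beta_{qr}(y'_p)<\beta_p .
\end{equation}
If $z$ owns $r$, this is the strict concavity of the square root. Otherwise $\alpha_{qr}$ and $\beta_{qr}$ have bounded derivatives, while the square root has derivative at least $1/(2\sqrt{3\omega})$ between $y'_q$ and $y'_p$.

\begin{lemma}\label{le:intervals}
For $(h',\varepsilon)$ sufficiently close to $(h,0)$, these intervals satisfy {\rm (R1)} and {\rm (R2)} for $\Gamma(h',\varepsilon)$.
\end{lemma}

\begin{proof}
There are finitely many vertices and edges. So it suffices to fix a vertex $p$, and objects that lie on fixed sides of $p$ along a sequence $(h',\varepsilon)\to(h,0)$, and to prove that the required inequality eventually holds. Put $Y=\hat y_p$.

\smallskip
\noindent{\em Condition {\rm (R1)}.}
By symmetry, we consider an object $a$ left of $p$. Call $a$ {\em attached} to a guard $z$ if $c_z=Y$ and $z$ owns the vertex $a$ or an end of the edge $a$. In that case, the point of $a$ at height $y'_p$ in $\Gamma$ is within $o(1)$ of the lid of $z$, and
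\[
\beta_a(y'_p)=m_z+o(1).
\]
If $a$ is not attached to any guard, then it is an unowned vertex or a long edge, its point at height $y'_p$ has not been moved, and
\[
\beta_a(y'_p)\le\xi_a(Y)+h+o(1).
\]

Suppose first that $p$ is unowned. If $a$ is attached to $z$, then the lid of $z$, which does not contain $p$, is left of $p$. Hence $m_z<\xi_p\le\beta_p$. If $a$ is not attached, then it is left of $p$ in $D$ too, and $\xi_a(Y)+h<\xi_p-\delta+h\le\beta_p$. In both cases (R1) follows.

Suppose next that $p$ is owned by a guard $z$, say a rising one. Then $\beta_p=m_z+o(1)$, and there are three cases.
\begin{itemize}
\item If $a$ is attached to $z'\ne z$, then the two lids are disjoint and level, so $m_{z'}<m_z$.
\item If $a$ is attached to $z$, then it is an edge, because the vertices owned by $z$ have distinct heights in $\Gamma$. By Lemma~\ref{le:edges}(i), $z$ owns its lower end and (\ref{eq:concave}) applies.
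\item If $a$ is not attached, then $(\xi_a(Y),Y)$ is not on the lid of $z$. This is clear for an unowned vertex. An edge through this lid has its lower end owned either by $z$ or by a guard with a higher lid. In the first case it is attached, and in the second it lies above $p$ in $\Gamma$. Since $a$ is left of $p$, we conclude that $\xi_a(Y)<m_z-h$.
\end{itemize}
In each case (R1) follows.

\smallskip
\noindent{\em Condition {\rm (R2)}.}
Let crossing edges $e$ and $f$ be left and right of $p$, with $p$ above their crossing, say. By Lemma~\ref{le:between}, the guard $z$ of their upper wedge is rising, and $c_z\le Y$. In $D$, the lid of $z$ lies in the interior of the triangle of this wedge. Hence
\[
\xi_f(Y)-\xi_e(Y)\ge\xi_f(c_z)-\xi_e(c_z)>2h .
\]
Both edges are long by Lemma~\ref{le:edges}(iii), so (\ref{eq:long}) gives (R2). \qed
\end{proof}

\subsection{Decreasing the Potential}\label{sec:potential}

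\begin{lemma}\label{le:potential}
Suppose that every guard edge of $D$ makes an angle of at least $\sigma>0$ with the horizontal. Then $D$ can be morphed into a guarded drawing $D'$ with $\Phi(D')\le\Phi(D)-\sigma/2$.
\end{lemma}

\begin{proof}
Fix $h<h^*$. By Lemmas~\ref{le:redraw} and~\ref{le:intervals} and the compactness of $[0,h]$, for every sufficiently small $\varepsilon$ all drawings $\Gamma(h',\varepsilon)$ with $0\le h'\le h$ have realizations. By Lemma~\ref{le:lift}, $D$ can be morphed into any realization of $\Gamma(h,\varepsilon)$.

We choose a realization $x$ by Lemma~\ref{le:redraw}, with the intervals defined above for $h$. The hinges are the monotone guards. An apex belongs to $Z^+$ if it is left of its base in $D$, and to $Z^-$ otherwise. We take $\eta$ so small that its ratio to the vertical extent of each edge of $\Gamma(h,\varepsilon)$ is $o(1)$. Here $h$ is fixed and $\varepsilon\to0$.

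\smallskip
\noindent{\em No term of $\Phi$ increases by more than $o(1)$.}
By the {\em slope} of an edge we mean $dx/dy$. For a long edge $e$, the displacement $x_e-\xi_e$ is at most $h+o(1)$ in absolute value by (\ref{eq:long}), and the vertical extent of $e$ stays bounded away from zero.

Let $z$ be a rising guard with left edge $e$ and right edge $f$. At $z$, their displacements are $h+o(1)$ and $-h+o(1)$, respectively. Hence the slope of $e$ increases by at most $o(1)$, and the slope of $f$ decreases by at most $o(1)$. Up to $o(1)$, each edge can therefore turn only away from the other, and this decreases $b_z$. Falling guards are symmetric.

Now let $(u,z,v)$ be a monotone guard with $y_u<y_z<y_v$, say with $z\in Z^+$. Its bend is
\[
\arctan(\text{slope of }zv)-\arctan(\text{slope of }uz).
\]
If $x_z\ge x_{uv}(y'_z)-\eta$, then the new bend is at most $o(1)$. Otherwise (\ref{eq:hinge}) gives
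\[
x_z=\beta_z<x_{uv}(y'_z)\le\beta_{uv}(y'_z).
\]
By Lemma~\ref{le:edges}(i), this contradicts (\ref{eq:concave}) or its mirror image if $z$ is owned. So $z$ is unowned, both edges are long, and their displacement at $z$ is exactly $h$. Thus the slope of $zv$ increases by at most $o(1)$, and the slope of $uz$ decreases by at most $o(1)$, as required.

\smallskip
\noindent{\em One guard edge becomes almost horizontal.}
Since $h^*$ is not admissible, one of two cases occurs.

\smallskip
\noindent{\bf Case 1:} Some tip $T_z(h^*)$, say a rising one, contains an end $u$ of its guard.

Then $y_u=c_z(h^*)$ and $|\xi_u-m_z(h^*)|=h^*$. For all $h<h^*$, the edge $zu$ is long, so $c_z(h)<\hat y_u\le y_u$. If $u$ acquired an owner, that owner would be falling, and $\hat y_u$ would decrease strictly from then on. This is impossible, since $c_z(h)\to y_u$. Thus $u$ is unowned. It is not an apex, because it is an end of a crossed edge. Hence $|x_u-\xi_u|\le\max\{h-\delta,0\}$.

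Let first $\varepsilon\to0$ and then $h\to h^*$. The vertical extent of $zu$ in the realization tends to zero. Its horizontal extent has lower limit at least $\min\{\delta,h^*\}>0$.

\smallskip
\noindent{\bf Case 2:} Case 1 does not occur, and a rising tip meets a falling tip at $h^*$.

Comparing horizontal sections, we may assume by symmetry that a side of the rising tip $T_z(h^*)$, contained in the guard edge $zu$, meets the falling tip $T_{z'}(h^*)$. Following this edge upward gives $u\in T_{z'}(h^*)$. Moreover, $c_{z'}(h^*)\le c_z(h^*)<y_u$. So for $h$ near $h^*$, we have $u\in T_{z'}(h)$, and $u$ has a fixed falling owner $z''$. Since $zu$ is long,
\[
c_z(h)<c_{z''}(h)\le c_{z'}(h).
\]
It follows that $c_z(h^*)=c_{z''}(h^*)$. On the other hand, $m_z(h^*)\ne m_{z''}(h^*)$. Otherwise the two lids would coincide, and edges of two different guards would share an interior point. Again the vertical extent of $zu$ tends to zero, and its horizontal extent has a positive limit.

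\smallskip
In both cases, we can fix $h$ so close to $h^*$ that, for all sufficiently small $\varepsilon$, the edge $zu$ makes an angle of less than $\sigma/4$ with the horizontal. It has turned towards the other edge of its guard by at most $o(1)$, so it must have turned away by at least $3\sigma/4$. The guard is still rising, so its bend is still positive. Altogether, $\Phi$ has decreased by at least $3\sigma/4-o(1)$.

\smallskip
\noindent{\em Restoring the guards.}
Suppose that $b_z\le0$ for a dart $(s,u,z,v)$. Its angles at $s$ and $z$ are at most $\pi$, so its closure is the union of the triangles $usv$ and $uzv$, the latter possibly degenerate. We move $z$ straight to the midpoint of $uv$, and then slightly into the triangle $usv$. The two edges stay in the closure of the old dart, no other dart changes, and the new bend is positive and as small as we wish. Doing this for all such $z$ gives $D'$. \qed
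\end{proof}

\subsection{Inserting the Bases}

\begin{lemma}\label{le:all-monotone}
Every guarded drawing can be morphed into a guarded drawing in which, for suitable orthogonal coordinate axes, the vertices have distinct heights and all guards are monotone.
\end{lemma}

\begin{proof}
Let $N$ be the number of guard edges. We may assume $N>0$. Put $\sigma=\pi/(4N)$. The directions within angle $\sigma$ of some guard edge have total measure at most $\pi/2$, out of $\pi$. Hence we can choose a horizontal direction that avoids them and gives the vertices distinct heights.

If some guard is not monotone, we apply Lemma~\ref{le:potential} and choose the axes anew. Each application decreases the non-negative quantity $\Phi$ by at least $\sigma/2$, and $\Phi$ does not depend on the axes. So the process stops. \qed
\end{proof}

A wedge $(u,s,v)$ is {\em innermost} if there is no wedge $(u,s',v)$ with $s'$ in the interior of the triangle $usv$. Such an $s'$ lies inside this triangle if and only if its tails start into the interior of the cycle $(u,s,v,s')$. Hence equivalent straight-line drawings have the same innermost wedges.

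\begin{lemma}\label{le:insert}
Let $(u,s,v)$ be an innermost wedge of a straight-line 1-plane drawing, and suppose that $uv$ is not an edge. Then the drawing can be morphed into one to which the segment $uv$ can be added as an uncrossed edge, so that the triangle $usv$ becomes a face.
\end{lemma}

\begin{proof}
Add guards and apply Lemma~\ref{le:all-monotone}. By Lemma~\ref{le:between}, no vertex now lies horizontally between two crossing edges. Regard the guard $(u,z,v)$ of the given wedge as a single edge $uv$ with a corner at $z$. This gives a monotone drawing $\Gamma$ of a simple graph.

All other edges are straight, so a B- or W-configuration in $\Gamma$ would consist of the new edge and a wedge $(u,s',v)$. Here $s'\ne s$, because the dart is a face. The quadrilateral $(u,s',v,z)$ would be reflex at $s'$. Then $s'$ would lie inside the triangle $uzv$, and hence inside $usv$, contrary to the assumption.

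Take $\beta_p=K-y_p^2$ and $\alpha_p=-\beta_p$, where $K>\max_p y_p^2$. Condition (R1) holds by strict concavity, and (R2) is vacuous. By Lemma~\ref{le:redraw}, $\Gamma$ has a realization.

Move every point of $\Gamma$ horizontally, at constant speed, to its position in this realization. All edges other than $uv$ remain straight, and every vertex stays on the same side of each of its objects. Consider an edge whose open height range overlaps that of $uv$. On the overlap, it is strictly on the same side of $uv$ at the start and at the end of the motion, and hence at all times. Thus $uv$ remains uncrossed, and the dart remains a face. At the end, this face is the triangle $usv$. Deleting the other guards proves the lemma. \qed
\end{proof}

Now let $D_0$ and $D_1$ be equivalent open drawings. Take the ends $u,v$ of a missing base. Among the wedges with these ends, one whose triangle has minimum area in $D_0$ is innermost in both drawings. We apply Lemma~\ref{le:insert} to both and add $uv$.

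In both drawings the new edge runs alongside the same wedge and cuts off an empty face, so the augmented drawings are equivalent. A morph between them yields a morph between $D_0$ and $D_1$. No vertex, crossing or wedge has been added, so after finitely many repetitions both drawings are closed.

\section{Closed Case}\label{sec:closed}

We use the following special case of the theorem on kite-planar drawings. It includes drawings without crossings.

\begin{lemma}[Angelini et al.~{\cite[Theorem 1]{ABMP}}]\label{le:kite}
Two equivalent straight-line 1-plane drawings are joined by a morph if, at every crossing, the four bases are uncrossed edges and enclose no vertex.
\end{lemma}

Only the connected case of this result is needed, since components can first be joined, in the same way in both drawings, by uncrossed paths with sufficiently many new vertices. Recursion on the contents of kites also appears in~\cite{ABMP}. Here we must in addition handle crossed bases.

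We prove the sufficiency in Theorem~\ref{th:main} by induction on the number of vertices plus the number of crossings. Let $D_0$ and $D_1$ be equivalent drawings of $G$. By Section~\ref{sec:open}, we may assume that they are closed.

An edge that crosses the base of a wedge has an end in the interior of its triangle, since it cannot leave through the other two sides. So if no wedge triangle has a vertex in its interior, then Lemma~\ref{le:kite} applies.

Otherwise, among the wedge triangles of $D_0$ with a vertex in their interior, choose one of minimum area, $\Delta=usv$. Let $S$ be the set of vertices in its interior. The boundary of $\Delta$ is a cycle of the planarization, so $S$ is the same in $D_1$.

Let $K$ be the graph induced by $S\cup\{u,v\}$, with an additional vertex $s$ and edges $su$ and $sv$. Its two drawings are equivalent. They are smaller than $D_0$ and $D_1$, since $s$ has changed from a crossing into a vertex and the ends of the two tails are absent. By induction, they are joined by a morph $K(t)$. At all times, the triangle $usv$ encloses the rest of $K(t)$.

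\medskip
\noindent{\bf Case 1:} The base $uv$ is uncrossed.

Then all neighbors of $S$ lie in $S\cup\{u,v\}$. By induction, the two drawings of $G-S$ are joined by a morph. In this morph, the triangle of the wedge is a face $\Delta(t)$. Insert $K(t)$ into $\Delta(t)$ by the affine map that matches $u$, $s$ and $v$. This map depends continuously on $t$ and is the identity for $t=0,1$. We obtain a morph from $D_0$ to $D_1$.

\medskip
\noindent{\bf Case 2:} The base $uv$ is crossed at a point $s'$ by an edge $pq$, where $p\in S$.

Since the drawings are closed, $pu$, $pv$, $qu$ and $qv$ are edges. In $D_0$, the wedge triangles $us'p$ and $ps'v$ are smaller than $\Delta$. So they have no vertex in their interiors, and they are faces. Hence the triangle $upv$ is a face of $K(0)$, and therefore of every $K(t)$.

In each of $D_0$ and $D_1$, delete $S$. Add a vertex $p'$ on the segment $s'q$, very close to $s'$, and join it to $u$, $v$ and $q$. In the resulting drawings:
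\begin{itemize}
\item the edge $uv$ and the three new edges are uncrossed;
\item the triangles $usv$ and $up'v$ are faces; and
\item $p'$ lies inside the triangle formed by the edges $uq$, $qv$ and $uv$.
\end{itemize}
The two drawings arise by the same local modification, so they are equivalent. They have fewer crossings and no more vertices than before. By induction, they are joined by a morph, and the three properties hold throughout it. Let $\Delta(t)$ be the face $usv$ at time $t$.

By the third property, the ray from $q$ through $p'$ continues across the face $up'v$, crosses $uv$ at an interior point, and enters $\Delta(t)$. Choose a point $p(t)$ of this ray in the interior of $\Delta(t)$, continuously in $t$, so that $p(0)$ and $p(1)$ are the positions of $p$ in $D_0$ and $D_1$. For example, interpolate linearly its relative position on the chord that the ray cuts from $\Delta(t)$.

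There is a unique projective map that takes the vertices $u,s,v$ of $K(t)$ to the corresponding corners of $\Delta(t)$ and takes $p$ to $p(t)$. In barycentric coordinates, it multiplies the three coordinates by positive numbers and normalizes. Hence it is a homeomorphism between the two triangles that preserves segments. It depends continuously on $t$ and is the identity for $t=0,1$.

Insert $K(t)$ into $\Delta(t)$ by this map, delete $p'$ and its edges, and draw the segment from $q$ to $p(t)$. This segment consists of the former edge $qp'$, a segment across the former face $up'v$, and a segment across the face $upv$ of the inserted drawing. It thus contains no other vertex and crosses only $uv$. We obtain a continuous family of straight-line drawings of $G$ from $D_0$ to $D_1$.

\medskip
This completes the induction and the proof of Theorem~\ref{th:main}. \qed

\end{document}
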